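\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{unthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\K{{\mathcal K}}
\def\Q{{\mathcal Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\wh{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}

\begin{document}
\title[Blaschke--Santal\'o diagrams]{Connected level sets and Blaschke--Santal\'o diagrams of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the first Dirichlet eigenvalue, the torsional rigidity or one of the intrinsic volumes $V_1,\dots,V_{d-1}$, regarded as a function on the convex bodies of volume one in $\R^d$, $d\ge 2$. We show that the level sets of $F$ are connected and that, for every continuous translation invariant functional $G$, the image of $(F,G)$ is the whole region between two continuous graphs. In particular, the Blaschke--Santal\'o diagram of eigenvalue and torsion has no holes, which settles a problem left open by Lucardesi and Zucco. The theorem also extends the planar result of Ftouhi and Lamboley on perimeter and eigenvalue to every dimension.
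\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be the space of compact convex subsets of $\R^d$ with nonempty interior, equipped with the Hausdorff metric. Throughout, $d\ge 2$, $B$ is the unit ball and $|K|$ is the volume of $K$. A \emph{shape functional} is a continuous function on $\K$ which is invariant under translations and dilations. A continuous, translation invariant function $H$ which is homogeneous of degree $k$ gives rise to the shape functional $\wh H(K)=H(K)|K|^{-k/d}$. Examples of such $H$ are the intrinsic volumes $V_j$, the perimeter $P=2V_{d-1}$, the diameter $D$, the circumradius $R$ and the inradius $r$. Two further examples are the first Dirichlet eigenvalue and the torsional rigidity,
\[ \lambda_1(K)=\min_{u}\frac{\int|\nabla u|^2}{\int u^2},\qquad T(K)=\max_{u}\frac{(\int u)^2}{\int|\nabla u|^2},\qquad 0\neq u\in H^1_0(\inter K). \]

Two shape functionals define a map $\Phi=(F,G):\K\to\R^2$. Its image is called a Blaschke--Santal\'o diagram, after \cite{Bl,Sa}. It encodes all inequalities between $F$ and $G$. The boundary of a diagram can rarely be computed, and it is a basic question whether the sharp upper and lower bounds for $G$ in terms of $F$ are the only constraints, or whether the diagram has holes. Ftouhi and Lamboley \cite{FL} answered this for one pair in the plane.

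\begin{unthm}(Ftouhi--Lamboley)
Let $d=2$. The diagram of $(\wh P,\wh\lambda_1)$ consists of all points between the graphs of two continuous increasing functions.
\end{unthm}

Recently Fattah \cite{Fa} showed, in every dimension, that the diagram of diameter and Cheeger constant is the region between two graphs. Both proofs use winding numbers of paths of Minkowski sums, and in both cases one of the functionals is linear or sublinear along such paths. This is not true of $\lambda_1^{-1/2}$ or $T^{1/(d+2)}$, nor of $P^{1/(d-1)}$ when $d\ge3$.

Lucardesi and Zucco \cite{LZ} studied the diagram of $(\wh\lambda_1,\wh T^{-1})$; see also \cite{BBP}. They proved that it is closed and path connected and that its two bounding functions are continuous from the left. Simple connectedness, convexity in the coordinate directions and continuity of the bounding functions remained open, even for $d=2$. Such properties are known once one gives up convexity \cite{BBF,BP} or relaxes the volume constraint to an inequality \cite{LZ}. Further diagrams of convex bodies have been investigated, to a large extent numerically, in \cite{AH,FH,GHL,MF}.

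Our purpose is to settle the question for these functionals in all dimensions. It turns out that a hypothesis on just one of the two functionals is enough. Consider the list
\begin{equation}\label{list}
\wh\lambda_1,\quad \wh T^{-1},\quad \wh V_1,\ \dots,\ \wh V_{d-1},\quad \wh D,\quad \wh R,\quad \wh r^{\,-1}.
\end{equation}

\begin{unthm}
Let $F$ belong to \eqref{list}, let $G$ be any shape functional, and put $\Phi=(F,G)$ and $x_0=F(B)$.
\begin{enumerate}
\item The level sets of $F$ are connected, and there are continuous functions $f\le g$ on $[x_0,\infty)$ such that
\[ \Phi(\K)=\{(x,y): x\ge x_0,\ f(x)\le y\le g(x)\}. \]
\item Each interior point of $\Phi(\K)$ is the image of a polytope, and also of a smooth body with positive curvature.
\item If $G$ belongs to \eqref{list} as well, then $f$ and $g$ are strictly increasing and unbounded.
\item If $F$ and $G$ are two different members of $\wh\lambda_1,\wh T^{-1},\wh V_1,\dots,\wh V_{d-1}$, then $f(x)<g(x)$ for all $x>x_0$.
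\end{enumerate}
\end{unthm}

In Section \ref{main} we derive (1)--(3) from properness and two local conditions on $F$. From \cite{FL} we take the use of winding numbers, and the idea that the absence of local extrema governs the bounding functions. The new point is that the local conditions also make both sides of a level set connected, so that no estimates along Minkowski sums are needed. Section \ref{appl} verifies the conditions. For $\lambda_1$ we use a convexity theorem of Faifman and Polterovich \cite{FP}, and for $T$ we prove a superharmonicity property under linear deformations. Part (4) follows from a computation on spheroids in Section \ref{diagrams}.

\section{The main result}\label{main}

We call a subset of $\K$ \emph{convex} if with $K$ and $L$ it contains $(1-t)K+tL$ for $0\le t\le1$. Balls for the Hausdorff metric are convex, so $\K$ is locally path connected.

By Blaschke's selection theorem, the bodies with volume one, centroid $0$ and $\wh D\le c$ form a compact set. This has a consequence which we use repeatedly. Let a nonempty closed subset of $\K$ be invariant under translations and dilations, and let $\wh D$ be bounded on it. Then each shape functional has a maximum and a minimum on this set.

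A shape functional $F$ is \emph{proper} if $F(K)\to\infty$ as $\wh D(K)\to\infty$. We call $F$ \emph{admissible} if it is proper and has the following two properties.
\begin{align*}
(A)&\quad\text{Every local minimizer of $F$ on $\K$ is a ball.}\\
(B)&\quad\text{$F$ has no local maximizer on $\K$.}
\end{align*}
Local extrema are understood in the non-strict sense.

For the rest of this section $F$ is admissible, $G$ is any shape functional, $\Phi=(F,G)$ and $x_0=F(B)$. By properness $F$ has a minimum, and by (A) this is attained exactly at the balls. Since $\K$ is connected, $F(\K)=[x_0,\infty)$.

We begin with the two sides of a level set.

\begin{lemma}\label{sides}
For $x>x_0$ the sets $\{F<x\}$ and $\{F>x\}$ are path connected.
\end{lemma}
\begin{proof}
Let $C$ be a path component of either set. Then $C$ is open and invariant under translations and dilations, and $F=x$ on the boundary of $C$.

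Suppose $C\subseteq\{F<x\}$. By properness $\wh D$ is bounded on $\overline C$, so $F$ has a minimum there. The minimum is less than $x$ and is therefore attained in the open set $C$. By (A), $C$ contains a ball. It then contains all balls, and so there is only one such component.

Suppose $C\subseteq\{F>x\}$. If $\wh D$ were bounded on $C$, the same reasoning would produce a local maximizer of $F$, contrary to (B). Hence $\wh D$ is unbounded on $C$. Fix $c$, independently of $C$, such that $F>x$ on $\{\wh D\ge c\}$, and take $K\in C$ with $\wh D(K)\ge dc$. By John's theorem we may assume that $E\subseteq K\subseteq dE$ for an ellipsoid $E$ centered at $0$. The bodies $K_t=(1-t)K+tE$ satisfy $\frac1dK\subseteq K_t\subseteq K$, whence $\wh D(K_t)\ge c$. Thus $C$ contains an ellipsoid with $\wh D\ge c$.

Any two such ellipsoids can be joined within $\{\wh D\ge c\}$. Indeed, rotate and dilate each of them until a longest axis is a given segment, and then shrink the remaining axes to a common small length. None of these deformations decreases $\wh D$. So again there is only one component.
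\end{proof}

For $x\ge x_0$ define
\begin{equation}\label{fg}
f(x)=\min\{G(K):F(K)=x\},\qquad g(x)=\max\{G(K):F(K)=x\}.
\end{equation}
The extrema exist because $F$ is proper. Note that $f(x_0)=g(x_0)=G(B)$.

\begin{lemma}\label{graphs}
\begin{enumerate}
\item The functions $f$ and $g$ are continuous.
\item If $G$ is admissible, they are strictly increasing and unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replacing $G$ by $-G$, we need only consider $f$. Let $x_n\to x$, and choose minimizers for $f(x_n)$ with volume one and centroid $0$. They lie in a compact set, and every limit point $K$ has $F(K)=x$. Hence $\liminf f(x_n)\ge f(x)$.

Now let $K$ be a minimizer for $f(x)$, and let $U$ be a convex neighborhood of $K$ on which $G<f(x)+\epsilon$. The interval $F(U)$ contains numbers larger than $x$ by (B). If $x>x_0$, it contains smaller ones by (A). So $x_n\in F(U)$ for large $n$, and then $f(x_n)<f(x)+\epsilon$.

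(2) Since $G$ is proper, it has a minimum on $\{F\ge x\}$. A minimizer with $F>x$ would be a local minimizer of $G$ and not a ball. This is excluded by (A) for $G$, so $f(x')>f(x)$ for $x'>x$. Likewise, by (B) for $G$, the maximum of $G$ on $\{F\le x\}$ is attained only where $F=x$. So $g(x')<g(x)$ for $x'<x$. Finally, $F$ is bounded on each set $\{G\le c\}$, which gives $f(x)\to\infty$.
\end{proof}

The following lemma fills in the region between the two graphs, even when only a subclass of bodies is allowed.

\begin{lemma}\label{fill}
Let $\Q$ be a dense convex subset of $\K$. If $f(x)<y<g(x)$, then $(x,y)\in\Phi(\Q)$.
\end{lemma}
\begin{proof}
Necessarily $x>x_0$. Choose $K_-,K_+$ with $F(K_\pm)=x$ and $G(K_-)<y<G(K_+)$. Let $U_\pm$ be open convex neighborhoods of $K_\pm$ with $G<y$ on $U_-$ and $G>y$ on $U_+$. By (A) and (B) there are bodies
\[ L_\pm\in U_\pm\cap\{F<x\},\qquad N_\pm\in U_\pm\cap\{F>x\}. \]
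We form a loop $\gamma$ from four arcs. The first runs from $L_-$ to $N_-$ in $U_-$, the second from $N_-$ to $N_+$ in $\{F>x\}$, the third from $N_+$ to $L_+$ in $U_+$, and the fourth from $L_+$ to $L_-$ in $\{F<x\}$. The second and fourth arcs exist by Lemma \ref{sides}. Under $\Phi$ the four arcs are mapped into the open half-planes below, to the right of, above and to the left of $(x,y)$, respectively. Hence $\Phi\circ\gamma$ has winding number one around $(x,y)$.

Subdivide $\gamma$ finely, replace the division points by nearby elements of $\Q$, and join consecutive ones by Minkowski segments. The resulting loop $\gamma'$ lies in $\Q$. It is uniformly close to $\gamma$ because metric balls are convex. We can therefore arrange that its four arcs lie in the same four open sets, so that $\Phi\circ\gamma'$ also has winding number one. But $\gamma'$ is contractible in the convex set $\Q$. It follows that $\Phi(\Q)$ contains $(x,y)$.
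\end{proof}

\begin{theorem}\label{global}
Let $F$ be admissible and let $G$ be any shape functional. Then the functions $f,g$ in \eqref{fg} are continuous, and
\begin{equation}\label{image}
\Phi(\K)=\{(x,y):x\ge x_0,\ f(x)\le y\le g(x)\}.
\end{equation}
For each dense convex set $\Q\subseteq\K$ one has $\inter\Phi(\K)\subseteq\Phi(\Q)$. The level sets of $F$ are connected. If $G$ is admissible too, then $f$ and $g$ are strictly increasing and unbounded.
\end{theorem}
\begin{proof}
The graphs of $f$ and $g$ lie in $\Phi(\K)$ by definition. Lemmas \ref{graphs} and \ref{fill} therefore give everything except the statement on level sets.

Suppose $F^{-1}(x)$ is the disjoint union of nonempty closed sets $X_0$ and $X_1$. Both are invariant under the connected group of translations and dilations. Choose a continuous function $\psi$ on $\K$ with $\psi=i$ on $X_i$. Let $G(K)$ be the value of $\psi$ at the homothetic copy of $K$ with volume one and centroid $0$. This is a shape functional which maps $F^{-1}(x)$ onto $\{0,1\}$, in contradiction to \eqref{image}.
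\end{proof}

\begin{remark}
A set of the form \eqref{image} is closed, contractible and convex in the vertical direction. If $f$ and $g$ increase, it is convex in the horizontal direction as well. The theorem gives no formula for $f$ or $g$. For $d=3$ and the pair $(\wh V_1,\wh V_2)$, finding one is Blaschke's original problem \cite{Bl}, which we do not address.
\end{remark}

\section{Applications}\label{appl}

We show that all functionals in \eqref{list} are admissible. The underlying homogeneous functions are monotone under inclusion and invariant under isometries, so they are continuous on $\K$.

To see that the functionals are proper, note that by John's theorem each body lies between $d^{-1/2}Q$ and $dQ$ for a rectangular box $Q$, after a translation. So it suffices to consider boxes of volume one, with sides $a_1\ge\dots\ge a_d$ and $a_1\to\infty$. For these,
\[ V_j\ge a_1\cdots a_j\ge a_1^{(d-j)/(d-1)},\qquad 2r=a_d\le a_1^{-1/(d-1)},\qquad \lambda_1\ge\pi^2a_d^{-2}. \]
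Moreover, $2R\ge D$, and $\wh T^{-1}\ge\wh\lambda_1$ by the Cauchy--Schwarz inequality.

It remains to check (A) and (B). For (B) we use volume preserving linear maps, mostly together with the following observation.
\begin{equation}\label{obs}
\text{A nonconstant, convex, real analytic function on $\R$ has no local maximum.}
\end{equation}
Indeed, a convex function is constant near a local maximum.

\subsection{Geometric functionals}\label{geom}

The classical inequalities used here can be found in \cite{Sc}. We also need Shephard's theorem \cite{Sh} that intrinsic volumes are convex along shadow systems. In particular, $V_j(K_t)$ is convex in $t$ if the convex bodies $K_t$ arise from $K$ by sliding each chord parallel to a fixed direction along its own line with constant speed.

\begin{lemma}\label{geomlemma}
The functionals $\wh V_1,\dots,\wh V_{d-1},\wh D,\wh R$ and $\wh r^{\,-1}$ are admissible.
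\end{lemma}
\begin{proof}
(A) \ Suppose $K$ is not a ball, and put $K_t=K+tB$. Let $W_i$ be the quermassintegrals of $K_t$, so that $V_j$ is a multiple of $W_{d-j}$. Steiner's formula gives $W_i'=(d-i)W_{i+1}$. By the Aleksandrov--Fenchel inequalities $W_i^2\ge W_{i-1}W_{i+1}$,
\[ \frac{d}{dt}\log\wh V_j(K_t)=j\Big(\frac{W_{d-j+1}}{W_{d-j}}-\frac{W_1}{W_0}\Big)\le0. \]
The function $\wh V_j(K_t)$ is real analytic and tends to $\wh V_j(B)$ as $t\to\infty$. The isoperimetric inequality for $V_j$, with its equality case, says that $\wh V_j(B)<\wh V_j(K)$. So the function is strictly decreasing.

For $H=D$ or $H=R$ we have $\wh H(B)<\wh H(K)$. For $t>0$ the Brunn--Minkowski inequality then gives
\[ \wh H(K_t)\le\frac{H(K)+tH(B)}{|K|^{1/d}+t|B|^{1/d}}<\wh H(K). \]
Finally, let $B'$ be a largest ball in $K$. For $0<t\le1$ the body $(1-t)K+tB'$ has the same inradius as $K$ and smaller volume.

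(B) \ Let $K$ be arbitrary and consider the shears $S_tx=x+tx_1e_2$. The function $V_j(S_tK)$ is convex by Shephard's theorem, and unbounded by properness. Kubota's formula can be written as $V_j(K)=c\int|XK|_j\,e^{-|X|^2/2}\,dX$, where $X$ runs through the $j\times d$ matrices and $|\cdot|_j$ is $j$-dimensional volume. Hence
\[ V_j(S_tK)=c\int|XK|_j\,e^{-|XS_{-t}|^2/2}\,dX, \]
which is real analytic in $t$. Now \eqref{obs} applies.

The diameter is increased by volume preserving linear maps, arbitrarily close to the identity, which stretch a longest chord.

For the two radii, fix an invertible symmetric matrix $A$ with $\tr A=0$. If the circumball of $K$ is centered at $0$, there is a convex combination $\sum c_ix_i=0$ of points $x_i\in K$ with $|x_i|=R(K)$. If instead an inball is centered at $0$, there is a convex combination $\sum c_i\nu_i=0$ of unit vectors at which the support function of $K$ equals $r(K)$. Averaging with the weights $c_i$ removes the unknown center of the new ball and gives, respectively,
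\[ R(e^{tA}K)^2\ge\sum c_i|e^{tA}x_i|^2,\qquad \frac{r(K)}{r(e^{tA}K)}\ge\sum c_i|e^{-tA}\nu_i|. \]
Equality holds at $t=0$. The right hand sides are convex, real analytic and unbounded, so \eqref{obs} applies to them.
\end{proof}

\subsection{Eigenvalue and torsion}\label{pde}

Condition (A) follows from continuous Steiner symmetrization. The computation goes back to P\'olya and Szeg\H{o} \cite{PS}; see also \cite{Br,FL,LZ}. We give the details because we need strict inequality for arbitrary convex bodies.

Write points of $\R^d$ as $(z,y)\in\R^{d-1}\times\R$. Then $K=\{a(z)\le y\le-b(z)\}$ with convex functions $a,b$ on the projection of $K$. For $0\le t\le1$ put
\begin{equation}\label{steiner}
K_t=\{(1-t)a(z)+tb(z)\le y\le-(1-t)b(z)-ta(z)\}.
\end{equation}
This is a continuous path of convex bodies of constant volume, leading from $K$ to its mirror image.

\begin{lemma}\label{down}
Suppose $K$ is not symmetric with respect to a hyperplane $y=\mathrm{const}$. Then $\lambda_1(K_t)<\lambda_1(K)$ and $T(K_t)>T(K)$ for $0<t<1$.
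\end{lemma}
\begin{proof}
Let $u>0$ be the first eigenfunction or the torsion function of $K$. It is continuous on $K$, zero on $\partial K$, and real analytic and log-concave in $\inter K$. Log-concavity is proved in \cite{BL} for the eigenfunction. For the torsion function even $\sqrt u$ is concave \cite{Ke}. On each vertical chord of $\inter K$ the function $\log u$ is thus strictly concave, and $\partial_yu$ vanishes at exactly one point.

Let $\Sigma=\{(z,s):0<s<\max_yu(z,y)\}$, a connected open set. For $(z,s)\in\Sigma$ write
\[ \{y:u(z,y)>s\}=\big(\alpha(z,s),-\beta(z,s)\big). \]
By the implicit function theorem $\alpha$ and $\beta$ are smooth, with $\partial_s\alpha>0$ and $\partial_s\beta>0$. Using $s$ in place of $y$ on both parts of each chord, we find
\begin{equation}\label{energy}
\int|\nabla u|^2=\int_\Sigma\big(\Psi(\nabla_z\alpha,\partial_s\alpha)+\Psi(\nabla_z\beta,\partial_s\beta)\big),\qquad \Psi(p,q)=\frac{1+|p|^2}{q}.
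\end{equation}

Put $\alpha_t=(1-t)\alpha+t\beta$ and $\beta_t=(1-t)\beta+t\alpha$. Define $u_t$ on $\inter K_t$ by requiring that $\{y:u_t(z,y)>s\}$ is $(\alpha_t,-\beta_t)$ for $(z,s)\in\Sigma$, and empty for larger $s$. These intervals have the same lengths as before, so $u_t$ and $u$ are equimeasurable.

Log-concavity of $u$ means that $\alpha$ and $\beta$ are convex functions of $(z,\log s)$. The same then holds for $\alpha_t$ and $\beta_t$. So $u_t$ is log-concave, and in particular locally Lipschitz in $\inter K_t$. Formula \eqref{energy} holds for $u_t,\alpha_t,\beta_t$ by the same change of variables. As $\Psi$ is strictly convex on $\{q>0\}$, we obtain
\[ \int|\nabla u_t|^2\le\int|\nabla u|^2, \]
with equality only if $\alpha-\beta$ is constant on $\Sigma$. Letting $s\to0$, we see that $a-b$ would then be constant, which we have excluded.

For $s>0$ the set $\{u_t>s\}$ is relatively compact in $\inter K_t$, so $u_t\in H^1_0(\inter K_t)$. Using $u_t$ as a test function completes the proof.
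\end{proof}

We turn to (B). The next lemma is due to Faifman and Polterovich \cite{FP}, who relate it to inequalities for Gaussian measures. For completeness we include a short proof along such lines. It uses the following inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Let $\mu$ be a probability measure on a Euclidean space which has a log-concave density with respect to the standard Gaussian measure. Then, for polynomials $\psi$,
\begin{equation}\label{cfm}
\int\nabla\psi\,d\mu=0\quad\Longrightarrow\quad\Var_\mu\psi\le\frac12\int|\nabla\psi|^2\,d\mu.
\end{equation}

\begin{lemma}\label{eig}
For $K\in\K$ and a symmetric matrix $A$, the function $t\mapsto\lambda_1(e^{tA}K)$ is convex and real analytic.
\end{lemma}
\begin{proof}
The number $\lambda_1(e^{tA}K)$ is a simple eigenvalue of the analytic family of forms $\int_K|e^{-tA}\nabla u|^2$ on $H^1_0(\inter K)$. So it is analytic in $t$, see \cite[Chapter VII]{Ka}.

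Fix $s>0$ and $N\ge2$, put $h=s/N$, and define
\[ Z_N(K)=(4\pi h)^{-Nd/2}\int_{K^N}\exp\Big(-\frac1{4h}\sum_{i\in\Z/N}|x_{i+1}-x_i|^2\Big)\,dx. \]
Let $V=\{\xi\in(\R^d)^N:\sum\xi_i=0\}$, and let $A$ act on $V$ componentwise. The map $\xi_i=(x_{i+1}-x_i)/\sqrt{2h}$ sends Lebesgue measure on $K^N$ to a measure on $V$ with a compactly supported density $\phi$, which is log-concave by Pr\'ekopa's theorem. We have
\[ Z_N(e^{tA}K)=(4\pi h)^{-Nd/2}\,e^{Nt\tr A}\int_V\phi(\xi)\,e^{-|e^{tA}\xi|^2/2}\,d\xi. \]
Let $\mu$ be the probability measure proportional to $\phi(\xi)e^{-|\xi|^2/2}d\xi$, and let $\psi(\xi)=\langle A\xi,\xi\rangle$. Then
\[ \frac{d^2}{dt^2}\Big|_{t=0}\log Z_N(e^{tA}K)=\Var_\mu\psi-2\int|A\xi|^2\,d\mu. \]
The measure $\mu$ is invariant under cyclic permutations of the $\xi_i$, and $0$ is the only point of $V$ fixed by them. So $\mu$ has barycenter $0$, and $\nabla\psi=2A\xi$ has mean zero. By \eqref{cfm} the second derivative above is nonpositive. Since $K$ is arbitrary, $\log Z_N(e^{tA}K)$ is concave on $\R$.

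Let $\omega$ be the Brownian bridge from $0$ to $0$ of duration $s$, for the generator $\Delta$. Then $(4\pi s)^{d/2}Z_N(K)$ is the expected volume of $\{x:x+\omega(ih)\in K\text{ for all }i\}$. As $N=2^m\to\infty$, these sets decrease to the convex set $\{x:x+\omega([0,s])\subseteq K\}$. Replacing $K$ by $\inter K$ here removes only boundary points of that set. The Feynman--Kac formula therefore gives
\[ \lim_{m\to\infty}Z_{2^m}(K)=\sum_{k\ge1}e^{-s\lambda_k(K)}, \]
where $\lambda_k$ are the Dirichlet eigenvalues. Thus $-\frac1s\log\sum_ke^{-s\lambda_k(e^{tA}K)}$ is convex in $t$. Its limit for $s\to\infty$ is $\lambda_1(e^{tA}K)$.
\end{proof}

For the torsional rigidity we add the second variations in two conjugate directions, as one does in proving plurisubharmonicity of energy on Teichm\"uller space (cf.\ \cite{To}). Let
\[ A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix} \]
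act on the first two coordinates of $\R^d$, and by zero on the others. Note that $A_2=JA_1$.

\begin{lemma}\label{tors}
For each $K\in\K$,
\[ \sum_{i=1}^2\frac{d^2}{dt^2}\Big|_{t=0}T(e^{-tA_i/2}K)<0. \]
\end{lemma}
\begin{proof}
Write $H^1_0=H^1_0(\inter K)$. Let $\Pi$ be the orthogonal projection of $L^2(K,\R^d)$ onto the closed subspace $\nabla H^1_0$. For a symmetric matrix $A$ of trace zero, a change of variables gives
\[ T(e^{-tA/2}K)=\max_{u\in H^1_0}\int_K\big(2u-\langle e^{tA}\nabla u,\nabla u\rangle\big). \]
The maximizer $u_t$ is determined by $\int\langle e^{tA}\nabla u_t,\nabla\phi\rangle=\int\phi$ for all $\phi\in H^1_0$. It depends smoothly on $t$, and $w=u_0>0$ is the torsion function. Differentiating the equation at $t=0$ yields $\nabla\dot u_0=-\Pi(A\nabla w)$. The first derivative of the maximum is $-\int\langle Ae^{tA}\nabla u_t,\nabla u_t\rangle$, and so
\[ \frac{d^2}{dt^2}\Big|_{t=0}T(e^{-tA/2}K)=2\|\Pi(A\nabla w)\|^2-\|A\nabla w\|^2. \]

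Put $X=A_1\nabla w$. Then $A_2\nabla w=JX$ and $\|JX\|=\|X\|$. Decompose $X=\nabla\phi+Y$ with $\phi\in H^1_0$ and $\Pi Y=0$. Since $J$ is skew-symmetric, $J\nabla\phi$ is divergence free, and hence $\Pi JX=\Pi JY$. The sum in the lemma therefore equals
\[ 2\big(\|\Pi X\|^2+\|\Pi JX\|^2-\|X\|^2\big)=2\big(\|\Pi JY\|^2-\|Y\|^2\big)\le0. \]

Suppose equality holds. Then $Y$ takes values in the first coordinate plane, and $JY=\nabla\chi$ for some $\chi\in H^1_0$. Thus $X=\nabla\phi-J\nabla\chi$. The vector fields $A_1x$ and $JA_1x=A_2x$ are both divergence free, so $\int_K\langle X,A_1x\rangle=0$. On the other hand,
\[ \int_K\langle X,A_1x\rangle=\int_K(x_1\partial_1w+x_2\partial_2w)=-2\int_Kw<0. \]
This contradiction proves the lemma.
\end{proof}

\begin{cor}\label{pdecor}
The functionals $\wh\lambda_1$ and $\wh T^{-1}$ are admissible.
\end{cor}
\begin{proof}
A body with a hyperplane of symmetry in every direction is a ball, since all these hyperplanes contain its centroid. So (A) follows from Lemma \ref{down}, applied in suitable coordinates. The function $\lambda_1(e^{tA_1}K)$ is unbounded by properness. Hence Lemma \ref{eig} and \eqref{obs} give (B) for $\wh\lambda_1$. By Lemma \ref{tors}, one of the two functions $T(e^{-tA_i/2}K)$ has negative second derivative at $0$. It has no local minimum there, which is (B) for $\wh T^{-1}$.
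\end{proof}

\begin{remark}
One may fix the perimeter in place of the volume: the functionals
\[ \lambda_1P^{2/(d-1)}=\wh\lambda_1\wh P^{2/(d-1)}\qquad\text{and}\qquad T^{-1}P^{(d+2)/(d-1)}=\wh T^{-1}\wh P^{(d+2)/(d-1)} \]
are admissible as well. They are clearly proper. Along \eqref{steiner} the perimeter is convex with equal end values, so (A) follows from Lemma \ref{down}. For symmetric $A$ with $\tr A=0$, the function $P(e^{tA}K)=\int_{\partial K}|e^{-tA}\nu|$ is analytic and log-convex, where $\nu$ is the unit normal. Lemma \ref{eig}, applied to $A+cI$ for all real $c$, shows that $\lambda_1(e^{tA}K)$ is log-convex too. So \eqref{obs} gives (B) for the first functional. By Lemma \ref{tors}, the logarithm of the second has a positive second derivative along one of the two paths used there.
\end{remark}

\subsection{The diagrams}\label{diagrams}

It remains to show that the two bounding graphs do not touch away from the ball.

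\begin{lemma}\label{spheroid}
Let $F$ and $G$ be two different members of $\wh\lambda_1,\wh T^{-1},\wh V_1,\dots,\wh V_{d-1}$. Let
\[ E=\{(x',x_d):|x'|^2/b^2+x_d^2/a^2\le1\},\qquad a>b>0. \]
Then $\Phi(E)$ is an interior point of $\Phi(\K)$.
\end{lemma}
\begin{proof}
Small smooth deformations of $E$ are convex. Our functionals are continuously differentiable on smooth finite-dimensional families of such deformations. The first variation for the normal velocity $v$ is $\int_{\partial E}\rho v$, where, up to nonzero constant factors, the densities $\rho$ for $|\cdot|$, $V_j$, $T$ and $\lambda_1$ are
\begin{equation}\label{dens}
1,\qquad\sigma_{d-j},\qquad|\nabla w|^2,\qquad|\nabla u|^2,
\end{equation}
see \cite{HP,Sc}. Here $\sigma_k$ is the $k$-th elementary symmetric function of the principal curvatures, $w$ is the torsion function and $u>0$ is the first eigenfunction. We show that the $d+2$ functions \eqref{dens} are linearly independent. Then $F$ and $G$ have independent differentials at $E$, and the inverse function theorem, applied to a family with two parameters, proves the lemma.

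Scale $E$ so that $a=\cosh\xi_0$ and $b=\sinh\xi_0$. We use the spheroidal coordinates
\[ x=(\omega'\sinh\xi,\ \zeta\cosh\xi),\qquad(\omega',\zeta)\in S^{d-1}. \]
On $\partial E$ put $q=\sqrt{a^2-\zeta^2}/(ab)$. The principal curvatures are $b^{-2}q^{-1}$, with multiplicity $d-2$, and $(ab)^{-2}q^{-3}$. Therefore $\sigma_k=c_kq^{-k}+c_k'q^{-k-2}$ with $c_k'>0$ for $1\le k\le d-1$. The function $w$ is a multiple of $1-|x'|^2/b^2-x_d^2/a^2$, so $|\nabla w|^2$ is a multiple of $q^2$. Thus the first $d+1$ densities are Laurent polynomials in the nonconstant function $q$, with distinct lowest exponents. They are linearly independent, and they are algebraic functions of $\zeta$. We finish by showing that $|\nabla u|^2$ is not algebraic.

Let $\lambda=\lambda_1(E)$. The function $u$ depends only on $\xi$ and $\zeta$, and the equation $\Delta u+\lambda u=0$ becomes $L_1u=L_2u$ with
\[ L_1=\partial_\xi^2+(d-2)\coth\xi\,\partial_\xi+\lambda\cosh^2\xi,\qquad L_2=-\Delta_{S^{d-1}}+\lambda\zeta^2. \]
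Expand $u=\sum_kU_k(\xi)S_k(\zeta)$ in the zonal eigenfunctions of $L_2$, with eigenvalues $\mu_0<\mu_1\le\dots$ and $S_0>0$. The coefficients $U_k$ are smooth and even on $[-\xi_0,\xi_0]$, vanish at $\xi_0$, and satisfy $L_1U_k=\mu_kU_k$. Since $U_0>0$ on $[0,\xi_0)$, the number $\mu_0$ is the largest eigenvalue of this Sturm--Liouville problem. Hence $U_k=0$ for $k\ge1$, and on $\partial E$ we get
\[ |\nabla u|^2=\frac{U_0'(\xi_0)^2\,S_0(\zeta)^2}{a^2-\zeta^2},\qquad U_0'(\xi_0)\ne0. \]
The function $S_0$ solves
\[ (1-\zeta^2)S''-(d-1)\zeta S'+(\mu_0-\lambda\zeta^2)S=0. \]
If it were algebraic, an analytic continuation of it would have a Puiseux expansion at infinity with leading term $c\zeta^\kappa$, $c\neq0$. The left hand side would then have the nonzero leading term $-\lambda c\zeta^{\kappa+2}$, which is impossible. So neither $S_0$ nor $|\nabla u|^2$ is algebraic.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
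By Lemma \ref{geomlemma} and Corollary \ref{pdecor}, every functional in \eqref{list} is admissible. The polytopes form a dense convex subset of $\K$, and so do the smooth bodies with positive curvature. Thus (1)--(3) follow from Theorem \ref{global}.

For (4), let the ratio $a/b$ run from $1$ to $\infty$. By continuity and properness, each $x>x_0$ is the value of $F$ at a spheroid as in Lemma \ref{spheroid}. The diagram therefore has an interior point over $x$, that is, $f(x)<g(x)$.
\end{proof}

We conclude by recording the cases discussed at the outset. The functionals in part (2) below are well known to be continuous on $\K$.

\begin{cor}
Consider convex bodies of volume one in $\R^d$, $d\ge2$.
\begin{enumerate}
\item Each of the diagrams of $(\lambda_1,T^{-1})$, $(P,\lambda_1)$ and $(P,T^{-1})$ is the region between the graphs of two continuous, strictly increasing functions which meet only at the image of the ball. These diagrams are simply connected and convex in both coordinate directions.
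\item Let $G$ be a Dirichlet or Neumann eigenvalue of any index, the Cheeger constant, or the polar moment of inertia about the centroid. Each of the diagrams of $(\lambda_1,G)$, $(T^{-1},G)$ and $(P,G)$ is the region between two continuous graphs, and hence simply connected.
\end{enumerate}
\end{cor}

\end{document}
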